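\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\FF{{\mathbb F}}
\newcommand\EE{{\mathbb E}}
\newcommand\ee{{\mathrm e}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\conv{\operatorname{conv}}
\newcommand\vol{\operatorname{vol}}
\newcommand\simpp{\times_{\operatorname{stc}}}
\renewcommand\phi{\varphi}

\begin{document}

\title{Products of Many Foldable Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

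\begin{abstract}
  Regular and foldable triangulations of products of many lattice polytopes are constructed. For
  factors of bounded dimension and positive signature, and under a parity condition, the signature
  of the $d$-dimensional product is at least $d!^{\,1-o(1)}$. The exponent is optimal, and it is
  twice the exponent in the product theorem of Joswig and Witte. In particular, the maximal
  signature of the $d$-cube is $d!^{\,1-o(1)}$. For odd $d$ this yields Wronski systems of
  multilinear equations with $d!$ complex roots, of which $d!^{\,1-o(1)}$ are always real. On the
  other hand, unimodular triangulations of the cube miss the value $d!$ by at least an exponential
  factor.
\end{abstract}

\maketitle

\section{Introduction}

A triangulation $K$ of a lattice $d$-polytope $P\subset\RR^d$ is \emph{foldable} if its vertices can
be colored with $d+1$ colors so that no edge is monochromatic. The facets of $K$ then split into a
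black and a white class, with neighbors in different classes. The \emph{signature} $\sigma(K)$ is the
absolute value of the number of black facets minus the number of white facets, where only facets of
odd normalized volume are counted. An \emph{rdf-triangulation} is foldable, \emph{regular} (induced
by a lifting function), and \emph{dense} (all lattice points of $P$ are vertices). The largest
signature of an rdf-triangulation of $P$ is denoted by $\sigma(P)$. It cannot exceed the normalized
volume $\nu(P)=d!\vol(P)$.

These notions come from real algebraic geometry. Soprunova and Sottile~\cite{SS06} associate with $K$
a family of sparse polynomial systems with $\nu(P)$ complex roots each. Under conditions recalled in
Section~\ref{sec:roots}, at least $\sigma(K)$ of the roots are real. So one would like to know how
close the signature can come to the volume.

The Combinatorial Product Theorem of Joswig and Witte~\cite[Theorem~4.5]{JW} combines
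rdf-triangulations $K$ and $L$ of dimensions $m$ and $n$ into one of the product, with signature
$\sigma_{m,n}\,\sigma(K)\,\sigma(L)$. The constant $\sigma_{m,n}$, computed by White~\cite{White},
vanishes if $m$ and $n$ are odd, and otherwise it equals
$\binom{\lfloor m/2\rfloor+\lfloor n/2\rfloor}{\lfloor m/2\rfloor}$. Since
$\sigma_{m,n}^2\le\binom{m+n}{m}$, iterating this theorem for a $d$-dimensional product yields a
constant of at most $\sqrt{d!}$. Accordingly, the lower bounds in \cite[Theorem~6.3]{JW} for the cube
$C_d=[0,1]^d$ are of the form $d!^{\,1/2+o(1)}$, while $\nu(C_d)=d!$. Later work concerns
polygons~\cite{JZ,CJM}, the orientability of real toric varieties~\cite{SS13}, and positive
roots~\cite{BSS,Bihan}. We are not aware of any improvement of the product theorem or of the lower
bounds for cubes.

The paper is organized as follows. Section~\ref{sec:simplices} reduces the problem to products of
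simplices. In Section~\ref{sec:weights} we allow weights on the vertices of a limited number of
colors, and we show that each weighted color can be removed at the price of one factor of the
product. Section~\ref{sec:many} contains the main idea. The facets of a product of simplices
correspond to permutations, and most of them cancel because of their signs. We choose weights which
compute these signs and so prevent the cancellation. This leads to the following result, proved as
Theorem~\ref{thm:product}.

\begin{thm*}
  Let $K_1,\dots,K_q$ be rdf-triangulations of lattice polytopes $P_1,\dots,P_q$ of dimensions
  $1\le n_1,\dots,n_q\le N$, and let $d=n_1+\dots+n_q\ge2$. Suppose that $d$ is odd or that some
  $n_i$ is even. Then $P_1\times\dots\times P_q$ has an rdf-triangulation with signature
  $\gamma\,\sigma(K_1)\cdots\sigma(K_q)$, where $\gamma$ is a positive integer which depends only on
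  $n_1,\dots,n_q$ and satisfies
  \[
  \gamma\;\ge\;\frac{d!}{(120\,N\ln d)^{2d}}\;.
  \]
\end{thm*}

For $N=d^{o(1)}$ this reads $\gamma\ge d!^{\,1-o(1)}$. Taking simplices as factors shows that no
constant larger than $d!$ is possible. The improvement is asymptotic, and we have not optimized the
numerical constants.

Section~\ref{sec:roots} gives the consequences for real roots. In Section~\ref{sec:cubes} we deduce
\[
\ln\sigma(C_d)\;=\;d\ln d-O(d\ln\ln d)\;,
\]
and we prove that for large $d$ a unimodular foldable triangulation of $C_d$ has signature at most
$0.991^d\,d!$. Whether an exponential loss suffices remains open.

\section{Products of Simplices}\label{sec:simplices}

All polytopes are full-dimensional lattice polytopes. A \emph{colored triangulation} of an
$m$-polytope is an rdf-triangulation $K$ together with a proper coloring $c:V\to\{0,\dots,m\}$ of its
vertex set. We write $V_p=V_p(K)$ for the set of vertices of color $p$, and $g_p$ for the vertex of
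color $p$ in a facet $g$. With $\hat v=(1,v)$ put
\[
\det g\;=\;\det(\hat g_0,\dots,\hat g_m)\;=\;\det(g_1-g_0,\,g_2-g_1,\dots,g_m-g_{m-1})\;.
\]
Let $\sgn g$ be the sign of $\det g$ if this integer is odd, and $\sgn g=0$ otherwise. The
determinants of neighboring facets have opposite signs, and hence
$\sigma(K)=\bigl|\sum_g\sgn g\bigr|$. Renaming the colors multiplies all determinants by one common
sign. The triangulation is \emph{unimodular} if all determinants are $\pm1$.

Our model of the $n$-simplex is $\Delta_n=\{x\in\RR^n\mid 1\ge x_1\ge\dots\ge x_n\ge0\}$. Its vertex
$y_i=e_1+\dots+e_i$ gets the color $i$, so that $\det\Delta_n=1$. We picture the vertex $(y_k,y_i)$ of
$\Delta_m\times\Delta_n$ as the node in column $k$ and row $i$ of a grid. The facets of the
\emph{staircase triangulation} are the monotone paths from $(0,0)$ to $(m,n)$. This triangulation is
induced by the heights $-a_kb_i$, for any two strictly increasing sequences $(a_k)$ and $(b_i)$, and
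it is colored by $(k,i)\mapsto k+i$. The differences of consecutive vertices of a path are the unit
vectors in shuffled order. So a path whose vertical steps lie in the columns $k_1,\dots,k_n$ has the
determinant
\begin{equation}\label{eq:path}
  (-1)^{m-k_1}\cdots(-1)^{m-k_n}\;.
\end{equation}

We use the following standard fact \cite[Section~2.3]{DRS}. For heights $\lambda,\mu$ and small
$\epsilon>0$, the subdivision induced by $\lambda+\epsilon\mu$ arises from the one induced by
$\lambda$ by subdividing each cell according to $\mu$. The next lemma is the general form of a device
that occurs in \cite{OS} and in \cite[Section~6.3]{JW}.

\begin{lem}\label{lem:pullback}
  Let $K_1,\dots,K_q$ be colored triangulations of polytopes $P_1,\dots,P_q$ of dimensions
  $n_1,\dots,n_q$, and let $T$ be a colored triangulation of
  $\Delta=\Delta_{n_1}\times\dots\times\Delta_{n_q}$. For facets $g^i$ of $K_i$ let
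  $\alpha:\Delta\to g^1\times\dots\times g^q$ be the affine isomorphism that preserves the colors in
  each factor. Then the simplices $\alpha(\tau)$, for all choices of the $g^i$ and all facets $\tau$
  of $T$, are the facets of a colored triangulation of $P_1\times\dots\times P_q$, and
  \[
  \det\alpha(\tau)\;=\;\det\tau\cdot\det g^1\cdots\det g^q\;.
  \]
  In particular, its signature is $\sigma(T)\,\sigma(K_1)\cdots\sigma(K_q)$.
\end{lem}

\begin{proof}
  The colorings of the factors define a map $c$ from the lattice points of the product to the
  vertices of $\Delta$. On each cell $g^1\times\dots\times g^q$ it agrees with $\alpha^{-1}$. If
  $\lambda_i$ induces $K_i$ and $\mu$ induces $T$, then
  $v\mapsto\sum_i\lambda_i(v_i)+\epsilon\,\mu(c(v))$ induces the triangulation described. It uses all
  lattice points, and we give $v$ the color of $c(v)$ in $T$. The linear part of $\alpha$ has the
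  determinant $\det g^1\cdots\det g^q$.
\end{proof}

If $q=2$ and $T$ is the staircase triangulation, the result is the \emph{simplicial product}
$K_1\simpp K_2$ of \cite{JW} for color consecutive vertex orderings. It depends on the order of the
colors in each factor, and we will exploit this freedom.

\begin{exmp}\label{exmp:canonical}
  Let $Q=\Delta_{n_1}\times\dots\times\Delta_{n_q}\subseteq[0,1]^m$, where $m=\sum n_i$. The iterated
  simplicial product is the \emph{canonical triangulation} of the order polytope~$Q$;
  see~\cite{Stanley}. Its $\nu(Q)=m!/\prod n_i!$ facets correspond to the permutations $\pi$ of
  $\{1,\dots,m\}$ which list the coordinates of each factor in increasing order. If we identify
  $0/1$-vectors with sets, the vertex of color $k$ in the facet $\pi$ is
  $X_k(\pi)=\{\pi(1),\dots,\pi(k)\}$. The determinant of this facet is
  \begin{equation}\label{eq:inversions}
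    \sgn\pi\;=\;\prod_{k=1}^m(-1)^{\#\{b\in X_{k-1}(\pi)\,\mid\,b>\pi(k)\}}\;.
  \end{equation}
\end{exmp}

\section{Weighted Signatures}\label{sec:weights}

Let $K$ be a colored triangulation and $J$ a set of colors. A \emph{weight on $J$} is a family $\phi$
of functions $\phi_p:V_p\to[-1,1]$, one for each $p\in J$. We put
\[
\langle K,\phi\rangle\;=\;\sum_g\sgn g\,\prod_{p\in J}\phi_p(g_p)\;,
\]
and we let $w_j(K)$ be the maximum of $|\langle K,\phi\rangle|$ over all weights on at most $j$
colors. Thus
\[
\sigma(K)=w_0(K)\le w_1(K)\le w_2(K)\le\cdots\;.
\]
Since $\langle K,\phi\rangle$ is affine in each single value $\phi_p(v)$, the maximum is attained by a
weight with values $\pm1$. In particular, $w_j(K)$ is an integer. The set $J$ can always be enlarged
by adding constant functions~$1$.

\subsection{Inserting Factors}

The first lemma multiplies $K$ by further factors without increasing the number of weighted colors.
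Each weight may then depend on one vertex from every new factor, of a color that we prescribe.

\begin{lem}\label{lem:insert}
  Let $K$ be a colored triangulation of an $M$-polytope $P$, and let $J$ be a set of colors. For
  $l=1,\dots,r$ let $L_l$ be a colored triangulation of an $m_l$-polytope $Q_l$, where
  $|J|+m_l\le M$, and let $f_l:J\to\{0,\dots,m_l\}$ be surjective. For $p\in J$ put
  \[
  W_p\;=\;V_p(K)\times V_{f_1(p)}(L_1)\times\dots\times V_{f_r(p)}(L_r)\;.
  \]
  Then $P\times Q_1\times\dots\times Q_r$ has a colored triangulation $K'$ with the following
  properties. The sets $W_p$ lie in pairwise different color classes of $K'$. If functions
  $\psi_p:W_p\to[-1,1]$ are extended by zero to these classes, then
  \[
  \langle K',\psi\rangle\;=\;\pm\sum_{g,h^1,\dots,h^r}\sgn g\,\sgn h^1\cdots\sgn h^r\,
  \prod_{p\in J}\psi_p\bigl(g_p,h^1_{f_1(p)},\dots,h^r_{f_r(p)}\bigr)\;,
  \]
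  where $g$ runs through the facets of $K$ and $h^l$ through those of $L_l$. If $K$ and all $L_l$ are
  unimodular then so is $K'$.
\end{lem}

\begin{proof}
  By induction it suffices to treat $r=1$, and we drop the index $l$. Rename the colors of $K$ so
  that, in increasing order, they read
  \[
  f^{-1}(0),\;*,\;f^{-1}(1),\;*,\;\dots,\;*,\;f^{-1}(m),\;*,\dots,*\;,
  \]
  where each $*$ is a single color outside $J$. Let $K'=K\simpp L$. The set $W_p$ has the color
  $p+f(p)$, and these colors are pairwise different.

  A facet of $K'$ is given by a facet $g$ of $K$, a facet $h$ of $L$, and a monotone path. Its weight
  is $\prod_p\psi_p(g_p,h_{f(p)})$ if the path passes through all the nodes $(p,f(p))$, and zero
  otherwise. A path passes through these nodes if and only if, for each $i=1,\dots,m$, its $i$-th
  vertical step lies in one of three consecutive columns: the last column of $f^{-1}(i-1)$, the
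  following $*$, or the first column of $f^{-1}(i)$. These $m$ choices are independent.
  By~\eqref{eq:path} the determinants of these paths add up to a product of $m$ alternating sums with
  three terms each. This product is $\pm1$ and does not depend on $g$ or $h$. Now
  Lemma~\ref{lem:pullback} gives the formula.
\end{proof}

\subsection{Removing a Weight}

The second lemma trades one weighted color for one factor. We split a color class into two parts and
treat the parts differently. For $n=1$ the triangulations below are the simplicial products for the
``almost color consecutive'' orderings in \cite[Proposition~4.7]{JW}, which are attributed there to a
referee.

\begin{lem}\label{lem:remove}
  Let $K$ be a colored triangulation of an $M$-polytope $P$, and let $M,n,j\ge1$. If $j=1$ assume
  that $M$ is even. Then $P\times\Delta_n$ has a colored triangulation $K'$ with
  $w_{j-1}(K')\ge\frac12w_j(K)$. If $K$ is unimodular then so is $K'$.
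\end{lem}

\begin{proof}
  Choose a weight $\phi$ with values $\pm1$, on a set $J$ of at most $j$ colors, which attains
  $w_j(K)$. After enlarging $J$ and renaming the colors we may assume that $J=\{M\}$ if $j=1$, and
  that $\{M-1,M\}\subseteq J$ if $j\ge2$. We abbreviate $(v,y_i)$ by $(v,i)$.

  \emph{The triangulations.} For a subset $U\subseteq V_M$ put $\tilde c(v)=-1$ if $v\in U$, and
  $\tilde c(v)=c(v)$ otherwise. Let $\lambda$ induce $K$, and let $K_U$ be induced by
  \[
  (v,i)\;\longmapsto\;\lambda(v)-\epsilon\,c(v)\max(i,1)-\epsilon'\,\tilde c(v)\min(i,1)\;,
  \qquad 0<\epsilon'\ll\epsilon\ll1\;.
  \]
  The first term yields the cells $g\times\Delta_n$. On such a cell the second term is the pull-back
  of a staircase lifting under the projection to $g\times\Delta_{n-1}$ that identifies the rows $0$
  and $1$. The resulting cells are the preimages of the staircases. Each of them is an iterated
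  pyramid over a prism $\conv\{g_0,\dots,g_k\}\times[y_0,y_1]$. The third term triangulates this
  prism by staircases, with the columns ordered according to~$\tilde c$.

  Hence $K_\emptyset=K\simpp\Delta_n$, and $K_U$ differs from it only over the facets $g$ with
  $g_M\in U$. For such a facet let $R=\{(g_M,i)\mid 2\le i\le n\}$. Then the simplices
  \[
  A_k=\{(g_0,0),\dots,(g_k,0),(g_k,1),\dots,(g_M,1)\}\cup R\qquad(0\le k\le M)
  \]
  of $K_\emptyset$ are replaced by
  \begin{align*}
    B_k&=\bigl(A_k\setminus\{(g_M,1)\}\bigr)\cup\{(g_M,0)\}\qquad(0\le k<M)\;,\\
    B_M&=\{(g_M,1),(g_0,1),\dots,(g_{M-1},1),(g_M,0)\}\cup R\;.
  \end{align*}
  The other facets in $g\times\Delta_n$ stay, and they contain neither $(g_M,0)$ nor $(g_M,1)$. Give
  $(v,i)$ the color $c(v)+i$, except that for $u\in U$ the vertex $(u,0)$ gets the color $M+1$ and
  $(u,1)$ gets the color $0$. Then each facet of $K_U$ carries every color once. So $K_U$ is a
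  colored triangulation.

  \emph{The determinants.} We have $\det A_M=\det g$. The relations
  $(g_M,1)-(g_M,0)=(g_k,1)-(g_k,0)$ give $\det B_k=\det A_k$ for $k<M$. They also allow us to replace
  $(g_k,1)$ by $(g_k,0)$ in $B_M$, for all $k<M$, without changing the determinant. This produces the
  vertices of $A_M$, with $(g_M,1)$ moved from position $M+1$ to position~$0$. Therefore
  $\det B_M=(-1)^{M+1}\det g$. In particular, $K_U$ is unimodular if $K$ is.

  \emph{The weights.} Define a weight $\psi$ for $K_U$ on $J'=J\setminus\{M\}$. For $p\in J'$ and
  $v\in V_p$ put $\psi_p(v,0)=\phi_p(v)$, and let $\psi_p$ vanish on all other vertices of color~$p$.
  Write $\phi'(g)=\prod_{p\in J'}\phi_p(g_p)$. For $k<M$ the facets $A_k$ and $B_k$ have the same
  sign, and they differ only in the unweighted color $M+1$. So they contribute equally. The facet
  $A_M$ contributes $\sgn g\cdot\phi'(g)$. If $j=1$ then $\phi'=1$, and $B_M$ contributes $-\sgn g$
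  because $M$ is even. If $j\ge2$ then $B_M$ contributes zero, because its vertex of color $M-1$ lies
  in row~$1$. Thus
  \begin{equation}\label{eq:remove}
    \langle K_U,\psi\rangle\;=\;\langle K_\emptyset,\psi\rangle
    -\kappa\sum_{g:\,g_M\in U}\sgn g\cdot\phi'(g)\;,
  \end{equation}
  with $\kappa=2$ if $j=1$ and $\kappa=1$ otherwise. For $U^\pm=\{v\in V_M\mid\phi_M(v)=\pm1\}$ we
  obtain
  \[
  \langle K_{U^-},\psi\rangle-\langle K_{U^+},\psi\rangle\;=\;\kappa\,\langle K,\phi\rangle\;.
  \]
  So one of $K_{U^-}$ and $K_{U^+}$ can serve as $K'$.
\end{proof}

\begin{exmp}
  Let $K$ be a triangulation of the square. The two vertices off the diagonal form a color class; let
  $U$ consist of one of them. As $\sigma(K)=0$, Equation~\eqref{eq:remove} with $j=1$ gives
  $\sigma(K_U)=2$. Hence $\sigma(C_2\times\Delta_n)\ge2$ for all $n\ge1$. For $n=4$ this bound was
  found by a computer search in \cite[Proposition~6.6]{JW}.
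\end{exmp}

\begin{cor}\label{cor:start}
  Every product of simplices $\Delta_{n_1}\times\dots\times\Delta_{n_q}$ has a unimodular colored
  triangulation $K$ with $w_1(K)\ge1$.
\end{cor}

\begin{proof}
  This is clear for $q=1$. If $w_1(K)\ge1$ then $w_2(K)\ge1$, and Lemma~\ref{lem:remove} with $j=2$
  adds a factor such that $w_1(K')\ge\frac12$. Since $w_1(K')$ is an integer, it is at least~$1$.
\end{proof}

\section{Products with Many Factors}\label{sec:many}

\subsection{Parity Checks}

The $k$-th factor of the sign~\eqref{eq:inversions} depends on both $X_{k-1}(\pi)$ and $\pi(k)$,
whereas a weight sees only one vertex of the facet $\pi$. We get around this by treating $r$
permutations at once and keeping only the $r$-tuples that satisfy one linear congruence for each~$k$.
A weight which sees $X_{k-1}$ for one of the permutations and $X_k$ for all the others can then
recover the missing element. This is the classical recovery of an erased symbol from a parity check,
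in a setting similar to the multi-party protocols of~\cite{CFL}. The point is that the same
congruences serve all $r$ permutations, so that their cost does not grow with~$r$.

\begin{prop}\label{prop:check}
  Let $r,m\ge1$ and $j=(r+1)m$. Let $K$ be a colored triangulation of a polytope $P$ of dimension at
  least $j+m$, and let $Q_1,\dots,Q_r$ be products of simplices, of dimensions $m_1,\dots,m_r\le m$.
  Then $P\times Q_1\times\dots\times Q_r$ has a colored triangulation $K'$ with
  \[
  w_j(K')\;\ge\;\frac{\nu(Q_1)\cdots\nu(Q_r)}{m^m}\;w_j(K)\;.
  \]
  If $K$ is unimodular then so is $K'$.
\end{prop}

\begin{proof}
  Let $L_l$ be the canonical triangulation of $Q_l$, with the coordinates of $Q_l$ numbered
  $1,\dots,m_l$. For a facet $\pi$ of $L_l$ and $k>m_l$ put $X_k(\pi)=X_{m_l}(\pi)$. For a set $X$ of
  integers let $S(X)$ be the sum of its elements. By the pigeonhole principle there are residues
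  $z_1,\dots,z_m$ modulo $m$ such that the set $\Pi$ of all tuples $(\pi_1,\dots,\pi_r)$ of facets
  with
  \begin{equation}\label{eq:check}
    S\bigl(X_k(\pi_1)\bigr)+\dots+S\bigl(X_k(\pi_r)\bigr)\;\equiv\;z_k\pmod m
    \qquad\text{for }k=1,\dots,m
  \end{equation}
  has at least $\nu(Q_1)\cdots\nu(Q_r)/m^m$ elements.

  Let $\phi$ be a weight on a set $J$ of exactly $j$ colors which attains $w_j(K)$. Label the colors
  in $J$ by the pairs $(k,i)$ with $1\le k\le m$ and $0\le i\le r$. For $l=1,\dots,r$ define
  \[
  f_l(k,i)\;=\;\begin{cases}\min(k-1,m_l)&\text{if }i=l\;,\\ \min(k,m_l)&\text{if }i\ne l\;.\end{cases}
  \]
  These maps are onto $\{0,\dots,m_l\}$. Let $K'$ be the triangulation from Lemma~\ref{lem:insert}. An
  element of $W_{(k,i)}$ has the form $(v,Y_1,\dots,Y_r)$, where $v$ is a vertex of $K$ and
  $Y_l\subseteq\{1,\dots,m_l\}$. Let $a$ be the number in $\{1,\dots,m\}$ with
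  $a\equiv z_k-\sum_lS(Y_l)\pmod m$, and put
  \[
  \psi_{(k,i)}(v,Y_1,\dots,Y_r)\;=\;\phi_{(k,i)}(v)\cdot
  \begin{cases}
    1&\text{if $i=0$ and $a=m$}\;,\\
    0&\text{if $i=0$ and $a\ne m$}\;,\\
    (-1)^{\#\{b\in Y_i\,\mid\,b>a\}}&\text{if $i\ge1$ and $k\le m_i$}\;,\\
    1&\text{if $i\ge1$ and $k>m_i$}\;.
  \end{cases}
  \]

  Consider the term of the sum in Lemma~\ref{lem:insert} that belongs to $(g,\pi_1,\dots,\pi_r)$. The
  weight $\psi_{(k,0)}$ is evaluated at $Y_l=X_k(\pi_l)$, and here $a=m$ is the $k$-th
  congruence~\eqref{eq:check}. So the term vanishes unless $(\pi_1,\dots,\pi_r)\in\Pi$. Assume the
  latter, and let $i\ge1$ and $k\le m_i$. The weight $\psi_{(k,i)}$ is evaluated at
  $Y_i=X_{k-1}(\pi_i)$ and $Y_l=X_k(\pi_l)$ for $l\ne i$. By~\eqref{eq:check} we have
  $a\equiv\pi_i(k)\pmod m$, and hence $a=\pi_i(k)$. By~\eqref{eq:inversions} the product of all the
  weights is therefore $\sgn\pi_1\cdots\sgn\pi_r\prod_{p\in J}\phi_p(g_p)$. The signs of the
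  permutations cancel against the signs of the facets $\pi_l$. We conclude that
  $\langle K',\psi\rangle=\pm|\Pi|\,\langle K,\phi\rangle$.
\end{proof}

\subsection{The Product Theorem}

It remains to balance two losses. The congruences cost a factor $m^{1/r}$ per dimension, and the
removal of the weights uses up $j$ factors of the product.

\begin{thm}[Combinatorial Product Theorem]\label{thm:product}
  Let $1\le n_1,\dots,n_q\le N$ and $d=n_1+\dots+n_q\ge2$. Suppose that $d$ is odd or that some $n_i$
  is even. Then there is a positive integer
  \[
  \gamma\;\ge\;\frac{d!}{(120\,N\ln d)^{2d}}
  \]
  with the following property. For any rdf-triangulations $K_i$ of lattice $n_i$-polytopes $P_i$ the
  product $P_1\times\dots\times P_q$ has an rdf-triangulation with signature
  $\gamma\,\sigma(K_1)\cdots\sigma(K_q)$. It is unimodular if all $K_i$ are.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:pullback} it suffices to construct a unimodular colored triangulation of
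  $\Delta_{n_1}\times\dots\times\Delta_{n_q}$ whose signature $\gamma$ is positive and satisfies the
  inequality. The order of the factors is irrelevant, and by the parity assumption we may suppose
  that $d-n_q$ is even.

  The value $\gamma\ge1$ can always be reached. This is trivial for $q=1$. For $q\ge2$ apply
  Corollary~\ref{cor:start} to the first $q-1$ factors, and then Lemma~\ref{lem:remove} with $j=1$.
  Since $d!\le d^d$, we may therefore assume $d>(120N\ln d)^2$. Put
  \[
  r=\lceil\ln d\rceil\;,\qquad m=\Bigl\lfloor\frac{d}{8Nr^2}\Bigr\rfloor\;,\qquad j=(r+1)m\;.
  \]
  Then $r\le2\ln d$, and
  \[
  m\;\ge\;\frac{d}{64N\ln^2d}\;\ge\;2N\;,\qquad j\;\le\;2rm\;\le\;\frac{d}{4Nr}\;.
  \]

  We sort the factors into three kinds. First choose $j$ \emph{final} factors, among them
  $\Delta_{n_q}$. Next choose \emph{initial} factors of total dimension between $j+m$ and $j+m+N$.
  Group the other factors greedily into \emph{blocks} of dimension larger than $m-N$ and at most $m$,
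  and group the blocks into \emph{batches} of $r$ blocks each. What is left over has dimension at
  most $rm$ and is added to the initial factors. The initial and final factors together have
  dimension at most
  \[
  jN+(j+m+N)+rm\;=\;jN+2j+N\;\le\;4jN\;\le\;d/r\;.
  \]
  In particular, there are enough factors for these choices, and the total dimension $d'$ of the
  batches satisfies $d-d/r\le d'\le d$.

  Corollary~\ref{cor:start} gives a triangulation of the product of the initial factors with
  $w_j\ge w_1\ge1$. Add the batches one after the other by Proposition~\ref{prop:check}. Then add the
  final factors by Lemma~\ref{lem:remove}, passing from $w_j$ to $w_{j-1}$ and so on down to
  $w_0=\sigma$. In the last step we use $\Delta_{n_q}$, so that the lemma is applied in the even
  dimension $d-n_q$. All these triangulations are unimodular.

  A block of dimension $m'\ge m/2$ has normalized volume at least $m'!/N^{m'}\ge x^{m'}$, where
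  $x=m/(2\ee N)$. There are at most $2d/(rm)$ batches. Hence the final signature satisfies
  \[
  \gamma\;\ge\;2^{-j}\,m^{-2d/r}\,x^{d'}\;.
  \]
  As $m,x\le d$ and $d^{1/r}\le\ee$, we have $m^{-2d/r}\ge\ee^{-2d}$ and $x^{d'}\ge x^d\ee^{-d}$.
  Together with $j\le d$ this gives
  \[
  \gamma\;\ge\;\Bigl(\frac{m}{4\ee^4N}\Bigr)^d\;\ge\;\Bigl(\frac{d}{256\,\ee^4N^2\ln^2d}\Bigr)^d\;,
  \]
  and $256\,\ee^4<120^2$.
\end{proof}

The parity assumption cannot be omitted; see Corollary~\ref{cor:parity} below. For powers of an
$n$-polytope $P$ we have $\nu(P^q)=(nq)!\,\vol(P)^q$, and this gives the following.

\begin{cor}
  Let $P$ be a lattice polytope of dimension $n\ge1$ with $\sigma(P)\ge1$. Then
  $\ln\sigma(P^q)\sim\ln\nu(P^q)$ as $q\to\infty$, where $q$ is restricted to odd values if $n$ is odd.
\end{cor}

\section{Lower Bounds for the Number of Real Roots}\label{sec:roots}

Let $K$ be a colored triangulation of a $d$-polytope $P$, induced by a function $\lambda$ with
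non-negative integer values. For $s\in(0,1]$ consider the Laurent polynomials
\[
F_{p,s}(t)\;=\;\sum_{v\in V_p}s^{\lambda(v)}t^v\qquad(p=0,\dots,d)\;.
\]
A \emph{Wronski system} consists of $d$ real linear combinations of $F_{0,s},\dots,F_{d,s}$ which are
generic, in the sense that they have exactly $\nu(P)$ distinct common roots in $(\CC^\times)^d$. Let
$Z_s$ be the closure, in complex projective space, of the set of points $[s^{\lambda(v)}t^v]_{v\in V}$
with $t\in(\CC^\times)^d$. We say that $Z_s$ \emph{avoids the center} if the linear forms
$\sum_{v\in V_p}x_v$, for $p=0,\dots,d$, have no common zero on~$Z_s$.

Each facet of $P$ has a \emph{facet form}, that is, a primitive linear form $\ell$ on $\ZZ^{d+1}$ with
$\ell(\hat v)=0$ on that facet. We call $P$ \emph{orientable} if there is a vector $\chi\in\ZZ^{d+1}$
on which all facet forms are odd. By \cite[Section~2]{SS13} this is the criterion for the
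orientability of the spherical toric variety of~$P$. We use the theorem of Soprunova and Sottile in
the unimodular case only; see \cite[Theorem~3.5]{SS06}, \cite{SS13}, and
\cite[Theorem~7.13]{Sottile}.

\begin{thm}[Soprunova and Sottile]\label{thm:SS}
  Let $P$ be orientable and $K$ unimodular. If $Z_s$ avoids the center for all $s\in(0,s_0]$, then for
  these values of $s$ each Wronski system has at least $\sigma(K)$ real roots.
\end{thm}

\begin{exmp}\label{exmp:orientable}
  The facet forms of $\Delta_n$ are $x_0-x_1,\dots,x_{n-1}-x_n$ and $x_n$. They all take the value $1$
  on $\chi=(n+1,n,\dots,1)$. A product is orientable if such vectors can be chosen for its factors
  with first entries of the same parity. In particular, a product of simplices whose dimensions have
  the same parity is orientable.
\end{exmp}

The condition on the center is no obstacle. This is implicit in the toric degeneration of
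\cite{SS06}, and related statements are proved in~\cite{CJM}. Here is a direct argument.

\begin{lem}\label{lem:center}
  For each colored triangulation $K$ and each $s_0\in(0,1)$ there is a lifting function such that
  $Z_s$ avoids the center for all $s\in(0,s_0]$.
\end{lem}

\begin{proof}
  Let $v\ne v'$ be vertices of the same color, and write their midpoint as a convex combination
  $\sum_u\beta_uu$ of the vertices of a facet. Since no facet contains both $v$ and $v'$, the number
  $\lambda(v)+\lambda(v')-2\sum_u\beta_u\lambda(u)$ is positive. Let $\delta>0$ be a lower bound for
  all these numbers. After multiplying $\lambda$ by a large integer we may assume that
  $|V|\,s_0^\delta<1$.

  Normalize $x\in Z_s$ by $\max_u|x_u|=1$. Then $|x_vx_{v'}|\le s^\delta\prod_u|x_u|^{2\beta_u}\le
  s^\delta$. This holds on the torus by the definition of $\delta$, and on $Z_s$ by continuity. Choose
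  $v$ with $|x_v|=1$. The sum of the coordinates of the color of $v$ then has absolute value at least
  $1-|V|\,s^\delta>0$.
\end{proof}

Combining Theorems~\ref{thm:product} and~\ref{thm:SS} with this lemma gives the algebraic version of
our result.

\begin{thm}[Algebraic Product Theorem]\label{thm:algebraic}
  In the situation of Theorem~\ref{thm:product} let all $K_i$ be unimodular, and let
  $P=P_1\times\dots\times P_q$ be orientable. Then for each $s_0\in(0,1)$ there is a lifting function
  for a colored triangulation of $P$ such that, for all $s\in(0,s_0]$, each Wronski system has at least
  \[
  \frac{d!}{(120\,N\ln d)^{2d}}\;\sigma(K_1)\cdots\sigma(K_q)
  \]
  real roots.
\end{thm}

\section{Cubes}\label{sec:cubes}

\subsection{Triangulations with Large Signature}

The square has signature zero. In all higher dimensions we obtain the following.

\begin{thm}\label{thm:cube}
  For all $d\ge3$ we have
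  \[
  \frac{d!}{(480\ln d)^{2d}}\;\le\;\sigma(C_d)\;\le\;d!\;.
  \]
  If $d$ is odd then $C_d$ has a unimodular rdf-triangulation with signature at least
  $d!/(120\ln d)^{2d}$. For a suitable lifting function and all $s\in(0,\frac12]$, at least that many
  of the $d!$ roots of each associated Wronski system are real.
\end{thm}

\begin{proof}
  For odd $d$ apply Theorems~\ref{thm:product} and~\ref{thm:algebraic} to $d$ copies of $\Delta_1$.
  The cube is orientable by Example~\ref{exmp:orientable}. For even $d$ write
  $C_d=C_4\times\Delta_1^{d-4}$ and apply Theorem~\ref{thm:product} with $N=4$. Here we use the
  rdf-triangulation of $C_4$ with signature~$2$ that is listed in \cite[Example~6.5]{JW}.
\end{proof}

So for odd $d$ the guaranteed number of real roots and the number of complex roots are
logarithmically equivalent. An analogous statement for rational plane curves is due to Itenberg,
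Kharlamov, and Shustin~\cite{IKS}.

\begin{rem}
  For even $d$ we make no claim about real roots. The real toric variety of $C_d$ is a torus, whereas
  the real projective $d$-space is not orientable. Therefore the mapping degree behind
  Theorem~\ref{thm:SS} is zero; see \cite[Section~1]{SS06}. The triangulation of $C_4$ just used has
  one facet of volume~$2$, and it shows that the signature can differ from this degree. This is why
  Section~\ref{sec:roots} insists on unimodularity.
\end{rem}

\subsection{An Upper Bound}

Regularity plays no role in this subsection. We begin by extending a matching argument that Joswig
and Ziegler~\cite{JZ} use for polygons. All vectors $\hat v$ and all facet forms are now reduced
modulo~$2$. For a face $\rho$ of a triangulation let $H_\rho\subseteq\FF_2^{d+1}$ be the span of the
vectors $\hat v$ with $v$ a vertex of $\rho$.

\begin{lem}\label{lem:matching}
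  Let $K$ be a unimodular foldable triangulation of a $d$-polytope $P$, and let $\rho$ be a possibly
  empty face of $K$. Let $\chi\in\FF_2^{d+1}$ satisfy $\ell(\chi)=1$ for the form $\ell$ of each facet
  of $P$ that contains $\rho$. Then the sum $\sum_{g\supseteq\rho}\sgn g$ does not change if it is
  restricted to the facets $g$ with
  \begin{equation}\label{eq:good}
    \chi\;\equiv\sum_{v\in g\setminus\rho}\hat v\pmod{H_\rho}\;.
  \end{equation}
\end{lem}

\begin{proof}
  For a facet $g\supseteq\rho$ there is a unique expansion $\chi=\sum_p\chi_p\hat g_p$.
  If~\eqref{eq:good} fails, let $p$ be the smallest color that does not occur in $\rho$ and has
  $\chi_p=0$. The ridge $g\setminus\{g_p\}$ contains $\rho$, and its span contains $\chi$. So it does
  not lie in a facet of~$P$. The neighbor of $g$ across this ridge has the opposite sign, and $\chi$
  has the same coefficients with respect to it. This defines a sign reversing involution on the facets
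  for which \eqref{eq:good} fails.
\end{proof}

\begin{cor}\label{cor:parity}
  If $d=n_1+\dots+n_q$ is even and all $n_i$ are odd, then each unimodular foldable triangulation of
  $\Delta_{n_1}\times\dots\times\Delta_{n_q}$ has signature zero. This applies to $C_d$ for even $d$.
\end{cor}

\begin{proof}
  Take $\rho=\emptyset$ and the vector $\chi$ from Example~\ref{exmp:orientable}. Its first entry is
  even, whereas the right hand side of~\eqref{eq:good} has the odd first entry $d+1$.
\end{proof}

\begin{thm}\label{thm:upper}
  For all sufficiently large $d$, each unimodular foldable triangulation $K$ of $C_d$ satisfies
  $\sigma(K)\le0.991^d\,d!$.
\end{thm}

\begin{proof}
  Put $k=\lceil d/20\rceil$ and $\theta=1/80$. Let $\rho$ be a face with $d+1-k$ vertices, and let
  $b(\rho)$ be the number of coordinates that are constant on $\rho$. Then $\rho$ lies in exactly
  $b(\rho)$ facets of the cube, and their forms are linearly independent. So the vectors $\chi$
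  admitted in Lemma~\ref{lem:matching} make up $2^{k-b(\rho)}$ classes modulo $H_\rho$; in particular,
  $b(\rho)\le k$. A facet satisfies~\eqref{eq:good} for at most one class. Therefore
  \[
  \Bigl|\sum_{g\supseteq\rho}\sgn g\Bigr|\;\le\;2^{b(\rho)-k}\cdot\#\{g\mid g\supseteq\rho\}\;.
  \]
  For a set $J$ of $d+1-k$ colors let $g_J$ be the face of $g$ with these colors. Summing over all
  faces $\rho$ with color set $J$ gives
  \begin{equation}\label{eq:average}
    \frac{\sigma(K)}{d!}\;\le\;\EE\bigl[2^{b(g_J)-k}\bigr]\;,
  \end{equation}
  where $g$ is chosen uniformly among the $d!$ facets.

  Now let $x$ be a uniform random point of $C_d$. Let $g$ be the facet containing $x$, and let
  $\beta_0,\dots,\beta_d$ be the barycentric coordinates of $x$ in $g$, indexed by the colors. Then $g$
  is uniform, and $\beta$ is uniform on the simplex and independent of $g$. Hence~\eqref{eq:average}
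  remains valid if $J$ is the set of colors of the $d+1-k$ largest entries of $\beta$. Let $u$ be the
  sum of the other $k$ entries.

  If the $i$-th coordinate is constant on $g_J$, then $x_i\le u$ or $x_i\ge1-u$. So for $u\le\theta$
  we have $b(g_J)\le B$, where $B$ is the number of coordinates of $x$ outside $(\theta,1-\theta)$.
  This variable is binomially distributed, with $\EE[2^B]=(1+2\theta)^d$. If $u>\theta$, then the
  $d+1-k$ largest entries of $\beta$ all exceed $\theta/k$. For a fixed set of $d+1-k$ entries this
  event has the probability $(1-(d+1-k)\theta/k)^d$. Altogether,
  \[
  \frac{\sigma(K)}{d!}\;\le\;2^{-k}(1+2\theta)^d+\binom{d+1}{k}\Bigl(1-\frac{(d+1-k)\,\theta}{k}\Bigr)^d\;.
  \]
  The first term is at most $(2^{-1/20}\cdot1.025)^d\le0.9902^d$. As $d\to\infty$, the $d$-th root of
  the second term tends to $20^{1/20}(20/19)^{19/20}\cdot\frac{61}{80}<0.94$.
\end{proof}

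\section{A Remaining Problem}

Let $d$ be odd, and let $\sigma^*(C_d)$ be the largest signature of a unimodular rdf-triangulation of
the $d$-cube. Theorems~\ref{thm:cube} and~\ref{thm:upper} place $\ln\bigl(d!/\sigma^*(C_d)\bigr)$
between $\Omega(d)$ and $O(d\ln\ln d)$. We have not been able to close this gap. In our construction
the removal of a weighted color uses up a dimension, which costs a factor of about $d$. With an
exponential loss we can therefore afford only $O(d/\ln d)$ weighted colors, and this restricts the
length of the permutations in Proposition~\ref{prop:check}.

\begin{prob}
  Is there a constant $C$ such that $\sigma^*(C_d)\ge d!/C^d$ for all odd $d$?
\end{prob}

\end{document}
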